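# Motivic Chern classes of cones for arbitrary reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér expressed the equivariant motivic Chern class of a cone in $\mathbb C^n$ through the class of its projectivization. We extend this from the scalar action of $\mathbb C^*$ to any representation of a connected reductive group with a contracting central cocharacter, and to any invariant constructible subset. The class is a Hall–Littlewood series whose coefficients are twisted $\chi_y$-genera of GIT quotients of the subset. The main step is a "quantization commutes with reduction" theorem for motivic Chern classes, in which only polystable points contribute.

## 1. Introduction

Varieties are complex and quasi-projective. We write $\mathrm{mC}$ for the equivariant motivic Chern class [BSY, FRW1], and put $q=-y$.

### Known results

Let a torus $\mathbb T$ act linearly on $\mathbb C^n$. Let $X\subset\mathbb P^{n-1}$ be an invariant constructible set, and let $C_0X$ be its affine cone without the origin. Fehér's projective-to-affine theorem [F], related to earlier formulas of Weber [We], states that
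$$\mathrm{mC}_{\mathbb C^*\times\mathbb T}(C_0X\subset \mathbb C^n)=(1+y)\big(\mathrm{mC}_{\mathbb T}(X)-\chi_y(X)\,[0]\big).\tag{1}$$
Here $\mathrm{mC}_{\mathbb T}(X)$ is written as a polynomial of degree less than $n$ in $t=[\mathcal O(-1)]$.

The opposite direction, from a set to its quotient, is known for free quotients by general groups [FRW2, §8]. It sees only the restriction of the class to the open set being divided. Formula (1) is harder because it also determines the contribution of the unstable locus.

For other groups, formulas are known for particular families:

- matrix Schubert cells and determinantal loci [FRW1];
- vexillary and isotropic degeneracy loci [ACT, J];
- torus-invariant subsets of toric varieties [CMSS].

Teleman [T, §7] proved that quantization commutes with reduction for differential forms on a smooth projective variety. Agapito [A] gave a weighted version for toric manifolds. To my knowledge, no analogue of (1) valid for all invariant subsets was known for a nonabelian group.

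### The main theorem

Let $G$ be a connected reductive group and $\mathbb T$ a torus. "Invariant" and "equivariant" refer to $G\times\mathbb T$, while stability always refers to $G$. Let $V$ be a representation of $G\times \mathbb T$. We assume that a central cocharacter $\zeta$ of $G$ acts on $V^*$ with positive weights. The *degree* of a weight is its pairing with $\zeta$.

For a dominant weight $\mu$ of $G$ we use the following notation.

- $V_\mu$ is the irreducible representation with highest weight $\mu$, and $F_\mu\subset\mathbb P(V_\mu)$ is the orbit of the highest weight line.
- $M_\mu=V\times F_\mu$, and $L_\mu$ is the pullback of $\mathcal O(1)$ to $M_\mu$.
- $\mathcal X_\mu=[M_\mu^{ss}/G]$. The corresponding GIT quotient is projective.
- $P_\mu\in R(G)[q]$ is the Hall–Littlewood polynomial.
- $b_\mu=(1-q)^{\operatorname{rk}G}\sum_{w\in W_\mu}q^{\ell(w)}$, where $W_\mu$ is the stabilizer of $\mu$ in the Weyl group $W$.

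A semistable point is *polystable* if its $G$-orbit is closed in the semistable locus. For $Z\subset V$, let $Z_\mu$ be the set of polystable points of $M_\mu$ that lie over $Z$. Let $\Phi$ be the moment map of $V$, normalized as in §5. Motivic Chern classes on quotient stacks are defined in §2; for free actions they are the ordinary classes on the quotient variety.

**Theorem A.** For every invariant constructible set $Z\subset V$,
$$\mathrm{mC}(Z\subset V)=\lambda_{-1}(V^*)\sum_\mu b_\mu\,c_\mu(Z)\,P_\mu,\tag{2}$$
where
$$c_\mu(Z)=\chi\big(\mathcal X_\mu,\ \mathrm{mC}(Z_\mu/G\subset\mathcal X_\mu)\otimes L_\mu\big)\in R(\mathbb T)[[y]].$$
The sum has finitely many nonzero terms in each degree. Moreover:

**(a)** If $G$ has finite stabilizers on $Z$, then $c_\mu(Z)$ is a polynomial in $y$. When $Z_\mu\neq\emptyset$, it is given by the same expression with $\mathcal X_\mu$ replaced by its Kirwan desingularization, which is a smooth proper Deligne–Mumford stack.

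**(b)** $c_\mu(Z)=0$ unless $\Phi(Z)$ meets $\mathbb R_{>0}\,\mu$.

**(c)** If $\mathbb T$ is trivial and $Z_\mu$ is a single orbit $Gz$ with stabilizer $H$, then
$$c_\mu(Z)=\sum_{j\ge0}q^j\dim\big(L_\mu|_z\otimes\operatorname{Sym}^j\mathfrak h^*\big)^H .$$

There is no smoothness, closedness or stability hypothesis on $Z$. In (b), the image is that of $Z$ itself, not of its closure. By [FRW1, Theorem 4.2], the left side of (2) has degree at most $\deg\det V^*$, so finitely many $c_\mu$ determine it.

Formula (1) is the case where $G=\mathbb C^*$ acts by scalars; its factor $1+y$ is $b_\mu$. In §6 we deduce:

- a closed projective-to-affine formula for all invariant constructible subsets of a Grassmannian;
- the motivic Chern classes of the rank loci in every Schur functor;
- the exact range in which, for a torus, the class in a single quotient determines the class of the cone.

## 2. Preliminaries

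### Motivic Chern classes

Let $U$ be a smooth $G\times \mathbb T$-variety. The class $\mathrm{mC}(Z\subset U)\in K_{G\times\mathbb T}(U)[y]$ is additive in $Z$ and commutes with restriction to invariant open sets.

Suppose $Z$ is smooth, irreducible and locally closed. Equivariant resolution gives a *log compactification*: a projective equivariant map $f:Y\to U$ from a smooth variety $Y\supset Z$, extending the inclusion, such that $D=Y\setminus Z$ is a simple normal crossing divisor. Then (see [FRW1, §2] and [KW, §1])
$$\mathrm{mC}(Z\subset U)=f_*\big(\lambda_y(\Omega^1_Y(\log D))\otimes\mathcal O(-D)\big).\tag{3}$$

On the quotient stack we define
$$\mathrm{mC}(Z/G\subset[U/G])=\overline{\mathrm{mC}}(Z\subset U):=\frac{\mathrm{mC}(Z\subset U)}{\lambda_y(\mathfrak g^*)},$$
where $1/\lambda_y(\mathfrak g^*)=\sum_jq^j\operatorname{Sym}^j\mathfrak g^*$.

The vector fields of the action are tangent to $D$, so they define a map
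$$\alpha:\Omega^1_Y(\log D)\to\mathfrak g^*\otimes\mathcal O_Y .$$
If $G$ has finite stabilizers on $U$, then $\alpha$ is surjective. In that case $\overline{\mathrm{mC}}=f_*(\lambda_y(\ker\alpha)(-D))$ is a polynomial in $y$. If $U\to U/G$ is a principal bundle, we may pull $Y$ back from a log compactification of $Z/G$. This shows that $\overline{\mathrm{mC}}$ is then the ordinary class of $Z/G\subset U/G$.

For an equivariant coherent sheaf $\mathcal F$, put
$$\chi([U/G],\mathcal F)=\chi^G(U,\mathcal F)=\sum_i(-1)^i[H^i(U,\mathcal F)^G]\in R(\mathbb T).$$
We use this only when $U$ is proper over a variety that has a projective good quotient. The spaces involved are then finite-dimensional, and $\chi^G$ commutes with proper pushforward.

### Three facts from geometric invariant theory

Let $Y$ be a smooth projective $G$-variety. A *KN stratification* of a closed subset is a partition $S_1\sqcup\dots\sqcup S_l$ with all unions $S_1\cup\dots\cup S_j$ closed, in which each stratum has the form
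$$S=G\cdot C^+\cong G\times^{P(\tau)}C^+ .$$
Here $\tau$ is a cocharacter of $G$, and $P(\tau)$ is the parabolic subgroup with Lie algebra $\mathfrak g^{\ge0}$. The *centre* $C$ is open in a component of $Y^\tau$ and is preserved by the centralizer of $\tau$. Finally, $C^+=\{x:\lim_{s\to0}\tau(s)x\in C\}$.

For a representation $B$ of $\tau$, let $\omega(B)$ be the sum of its positive weights. At $z\in C$ we have $T_zC^+=(T_zY)^{\ge0}$, and the displayed isomorphism shows that
$$\mathfrak g^{<0}\to T_zY\quad\text{is injective.}\tag{4}$$
Hence the determinant of the conormal space of $S$ at $z$ has weight
$$\eta=\omega(T_z^*Y)-\omega(\mathfrak g^*).$$

**(S)** [K1; HL, §2.1] The unstable locus of an ample linearized line bundle $A$ has a KN stratification in which each $\tau$ acts on $A|_C$ with negative weight.

**(Q)** [T, §2; HL, Theorem 3.29 and Lemma 2.9] Suppose $Y\setminus Y^\circ$ has a KN stratification. Let $\mathcal K$ be a bounded complex of equivariant vector bundles. Assume that at each point $z$ of each centre, all $\tau$-weights of $H^*(\mathcal K|_z)$ are less than $\eta$. Then restriction
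$$R\Gamma(Y,\mathcal K)^G\to R\Gamma(Y^\circ,\mathcal K)^G$$
is an isomorphism. The open set $Y^\circ$ may be empty.

**(K)** [K2; R] Let $M$ be smooth and projective, with ample equivariant $L$ and $M^s\ne\emptyset$. There is a sequence of blow-ups $\rho:\widetilde M\to M$ along smooth invariant centres disjoint from $M^s$, and an open set $\widetilde M^s\supset M^s$, with the following property. There are effective exceptional $\mathbb Q$-divisors $\Delta_0$, with arbitrarily small coefficients, such that $\rho^*L(-\Delta_0)$ is ample and its stable and semistable loci both equal $\widetilde M^s$.

In Kirwan's construction, each step subtracts a sufficiently small multiple of the exceptional divisor from the polarization. By [R], the new semistable locus depends only on the old one and on the centre. Thus the multiples can be made arbitrarily small without changing $\widetilde M^s$. Equivariant resolution makes all centres $\mathbb T$-invariant. The stack $[\widetilde M^s/G]$ is the *Kirwan desingularization*. It depends only on $[M^{ss}/G]$; see also [ER].

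### Hall–Littlewood polynomials

These are defined by
$$P_\mu=\sum_{w\in W/W_\mu}w\Big(e^\mu\prod_{\langle\mu,\beta^\vee\rangle>0}\frac{1-qe^{-\beta}}{1-e^{-\beta}}\Big),$$
where $\beta$ runs over roots. They form a $\mathbb Z[q]$-basis of $R(G)[q]$. Localization on $F_\mu$ gives the known identity (see [MNS])
$$\chi\big(F_\mu,\lambda_y(\Omega^1_{F_\mu})\otimes \mathcal O(1)\big)=P_\mu^\vee,\tag{5}$$
where $\vee$ sends $e^\nu$ to $e^{-\nu}$.

Put $\langle f\rangle=[f/\lambda_y(\mathfrak g^*)]^G$. By Weyl's integration formula, this is the constant term of
$$\frac{f}{|W|(1-q)^{\operatorname{rk}G}}\prod_\beta\frac{1-e^\beta}{1-qe^\beta}.$$
Macdonald's orthogonality relation [M2, §10] therefore reads
$$\langle P_\nu P_\mu^\vee\rangle=\delta_{\mu\nu}/b_\mu.\tag{6}$$

## 3. A logarithmic quantization theorem

The next proposition lets us move the stability condition by a boundary divisor while the K-theory class stays fixed. The idea is suggested by the observation of Koncki and Weber [KW, §2] that twisted motivic Chern classes do not change when a small effective boundary divisor is subtracted.

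**Proposition 1.** Let $Y$ be a smooth projective $G\times\mathbb T$-variety, $D=\sum D_i$ an invariant simple normal crossing divisor, and $L$ an equivariant line bundle. Let $\Delta=\sum\delta_iD_i$ with rational $\delta_i\in[0,1]$. Let $h:Y\to N$ be an equivariant map to a smooth projective variety with an ample equivariant line bundle $A$. Suppose that, for some $m>0$,
$$h^*A\cong L^m(-m\Delta)$$
equivariantly. Then the class
$$\mathcal E=\lambda_y(\Omega_Y^1(\log D))\otimes L(-D)\big/\lambda_y(\mathfrak g^*)$$
satisfies $\chi^G(Y,\mathcal E)=\chi^G(h^{-1}N^{ss},\mathcal E)$.

**Proof.** *Step 1: a stratification.* Take the stratification of $N\setminus N^{ss}$ given by (S). Let $S=G\times^{P(\tau)}C^+$ be a stratum. The equivariant map $h^{-1}S\to G/P(\tau)$ gives
$$h^{-1}S\cong G\times^{P(\tau)}h^{-1}(C^+).$$

For each component $F$ of $Y^\tau$, put $C_F=F\cap h^{-1}C$. This set is open in $F$. It is preserved by the centralizer of $\tau$, which is connected. Since $Y$ is projective, all limits exist in $Y$, and so
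$$h^{-1}(C^+)=\bigsqcup_FC_F^+ .$$

Each $C_F^+$ is $P(\tau)$-stable and open in a Białynicki-Birula cell of $Y$. These cells can be ordered so that initial unions are closed. Order the nonempty sets $G\times^{P(\tau)}C_F^+$ first by $S$ and then by $F$. They form a KN stratification of $Y\setminus h^{-1}N^{ss}$, and $h^*A$ has negative weight on every centre.

*Step 2: a complex.* Write $\Omega=\Omega^1_Y(\log D)$. Consider the Koszul complex of $\alpha$, twisted by $L(-D)$ and placed in degrees $0,\dots,p$:
$$\mathcal K_p=\big(\Lambda^p\Omega\to\Lambda^{p-1}\Omega\otimes\mathfrak g^*\to\dots\to\operatorname{Sym}^p\mathfrak g^*\otimes\mathcal O_Y\big)\otimes L(-D).$$
Then $\mathcal E=\sum_py^p[\mathcal K_p]$. The cohomology of the fibre at a point $z$ is
$$\bigoplus_{i+j=p}\Lambda^i(\ker\alpha_z)\otimes\operatorname{Sym}^j(\operatorname{coker}\alpha_z)\otimes L(-D)|_z.\tag{7}$$

*Step 3: weights.* Let $z$ lie in a centre. Put $I=\{i:z\in D_i\}$, and let $n_i$ be the $\tau$-weight of $\mathcal O(-D_i)|_z$. For $i\in I$ this is the conormal weight of $D_i$. For $i\notin I$ it is zero.

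With $D_I=\bigcap_{i\in I}D_i$, residues give an exact sequence
$$0\to T_z^*D_I\to\Omega|_z\to\mathbb C^I\to0,$$
and $\tau$ acts trivially on the last term. Thus
$$\omega(\Omega|_z)=\omega(T_z^*Y)-\sum_i\max(n_i,0).$$

The map $T_z^*Y\to\mathfrak g^*$ factors through $\alpha_z$. So, by (4), $\alpha_z$ is surjective in positive weights. It follows that $\operatorname{coker}\alpha_z$ has no positive weights, and that
$$\omega(\ker\alpha_z)=\omega(\Omega|_z)-\omega(\mathfrak g^*)=\eta-\sum_i\max(n_i,0).$$

Every weight in (7) is therefore at most
$$\eta+\sum_i\min(n_i,0)+\operatorname{wt}L|_z .$$
Since $0\le\delta_i\le1$, we have $\min(n_i,0)\le\delta_in_i$. The bound is thus at most
$$\eta+\sum_i\delta_in_i+\operatorname{wt}L|_z=\eta+\tfrac1m\operatorname{wt}A|_{h(z)}<\eta .$$

So (Q) applies to each $\mathcal K_p$. The restriction map is $\mathbb T$-equivariant, and the proposition follows. ∎

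## 4. Only polystable points contribute

**Theorem B.** Let $M$ be a smooth connected projective $G\times\mathbb T$-variety with an ample equivariant line bundle $L$. Let $Z\subset M$ be invariant and constructible, and let $Z^{ps}$ be the set of points of $Z$ that are polystable in $M$. Then
$$\chi^G\big(M,\overline{\mathrm{mC}}(Z\subset M)\otimes L\big)=\chi^G\big(M^{ss},\overline{\mathrm{mC}}(Z^{ps}\subset M^{ss})\otimes L\big).\tag{8}$$
If $\emptyset\ne Z^{ps}\subset M^s$, both sides also equal
$$\chi^G\big(\widetilde M^{s},\overline{\mathrm{mC}}(Z^{ps}\subset \widetilde M^{s})\otimes\rho^*L\big).\tag{9}$$

For smooth closed $Z$, the vanishing of the unstable contribution is Teleman's theorem. Theorem B allows arbitrary $Z$, and it also removes all semistable points whose orbits are not closed.

**Proof.** Let $\pi:M^{ss}\to M/\!/G$ be the quotient map. A semistable point with $e$-dimensional orbit is polystable exactly when its image is not in $\pi(\{x:\dim Gx<e\})$. Hence $Z^{ps}$ is constructible. It is also invariant.

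By additivity, we may assume that $Z$ is smooth, irreducible and locally closed, and that either no point or every point of $Z$ is polystable. For any log compactification $f:Y\to M$, formula (3) shows that the left side of (8) is $\chi^G(Y,\mathcal E)$. Here $\mathcal E$ is the class of Proposition 1 for the line bundle $f^*L$.

*Case 1: no point of $Z$ is polystable.* Let $B=\overline Z\setminus Z$, a closed invariant set. Choose $f$ so that $\mathcal I_B\cdot\mathcal O_Y=\mathcal O(-D')$, with $D'$ effective and supported on $D$.

Take $m>0$ so large that $D'\le mD$ and that $J=H^0(M,\mathcal I_B\otimes L^m)$ generates $\mathcal I_B\otimes L^m$. Then $J$ generates $f^*L^m(-D')$. It defines an equivariant map
$$h:Y\to N=\mathbb P(J^*),\qquad h^*\mathcal O(1)=f^*L^m(-D').$$

We claim that $h^{-1}N^{ss}=\emptyset$. Otherwise this open set meets $Z$. Then some element of $(\operatorname{Sym}^jJ)^G$, with $j>0$, gives a $G$-invariant section $s$ of $L^{mj}$ that vanishes on $B$ but not at some $z\in Z$.

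The point $z$ is then semistable. The closure of $Gz$ in $M^{ss}$ contains a polystable point $z'$. Since $\pi(z')=\pi(z)$, we have $s(z')\neq0$. So $z'\in\overline Z\setminus B=Z$, a contradiction.

Proposition 1 with $\Delta=D'/m$ now gives $\chi^G(Y,\mathcal E)=0$.

*Case 2: every point of $Z$ is polystable.* Apply Proposition 1 with $h=f$, $A=L$ and $\Delta=0$. Pushing forward along $f^{-1}M^{ss}\to M^{ss}$ gives (8).

Suppose moreover that $Z\subset M^s$. Regard $Z$ as a subset of $\widetilde M$, choose a log compactification $h:Y\to\widetilde M$, and put $f=\rho h$. The exceptional locus of $\rho$ misses $Z$, so its preimage under $h$ lies in $D$.

By (K), we can choose $\Delta_0$ so small that $\Delta=h^*\Delta_0$ satisfies $0\le\Delta\le D$. Proposition 1, with $N=\widetilde M$ and $A$ a multiple of $\rho^*L(-\Delta_0)$, gives
$$\chi^G(Y,\mathcal E)=\chi^G(h^{-1}\widetilde M^s,\mathcal E).$$
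By (3), the right side is (9). ∎

## 5. Proof of Theorem A

Put
$$\mathsf H(Z)=\mathrm{mC}(Z\subset V)/\lambda_{-1}(V^*)=\mathrm{mC}(Z\subset V)\cdot[\mathbb C[V]].$$
This is a formal series with degrees bounded below, and each homogeneous part lies in $R(G\times\mathbb T)[q]$. Hence $\mathsf H(Z)=\sum a_\mu P_\mu$ with $a_\mu\in R(\mathbb T)[q]$ and finitely many terms in each degree. By (6), $a_\mu=b_\mu\langle \mathsf H(Z)P_\mu^\vee\rangle$. To prove (2) we must show that
$$\langle \mathsf H(Z)P_\mu^\vee\rangle=c_\mu(Z).\tag{10}$$
We use the shifting trick of Guillemin and Sternberg, after compactifying $V$.

Let $\overline V=\mathbb P(V\oplus\mathbb C)$. The classes $\mathcal O(j)$ generate its equivariant K-theory over $R(G\times\mathbb T)$, and they restrict to $1$ on $V$. For $j\ge0$, $\chi(\overline V,\mathcal O(j))$ is the space of polynomials on $V$ of ordinary degree at most $j$. Therefore, in any fixed $\zeta$-degree,
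$$\chi\big(\overline V,\mathrm{mC}(Z\subset\overline V)\otimes\mathcal O(d)\big)=\mathsf H(Z)\qquad\text{for }d\gg0.$$

Only the part of $\mathsf H(Z)$ of degree $\deg\mu$ contributes to (10). Put $M=\overline V\times F_\mu$ and $L=\mathcal O(d)\boxtimes\mathcal O(1)$, which is ample. By (3),
$$\mathrm{mC}(Z\times F_\mu\subset M)=\mathrm{mC}(Z\subset\overline V)\boxtimes\lambda_y(\Omega^1_{F_\mu}).$$
Together with (5), this gives for $d\gg0$
$$\langle \mathsf H(Z)P_\mu^\vee\rangle=\chi^G\big(M,\overline{\mathrm{mC}}(Z\times F_\mu\subset M)\otimes L\big).\tag{11}$$

Take also $d>\deg\mu$. For $j>0$, a $G$-invariant section of $L_\mu^j$ on $V\times F_\mu$ is an element of $(\mathbb C[V]\otimes V_{j\mu}^*)^G$. Its polynomial coefficients have $\zeta$-degree $j\deg\mu$, hence ordinary degree less than $jd$. It therefore extends to a section of $L^j$ on $M$ that vanishes at infinity.

Thus $(M,L)$ and $(M_\mu,L_\mu)$ have the same $G$-invariant sections, and $M^{ss}=M_\mu^{ss}$. Theorem B now turns (11) into (10). This proves (2).

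**Proof of (a).** A polystable point with finite stabilizer is stable, so (9) applies. The class in (9) is polynomial in $y$ by §2.

**Proof of (c).** The orbit $Gz\cong G/H$ is affine, smooth and closed in $M_\mu^{ss}$. Its class $\overline{\mathrm{mC}}$ is the pushforward of the homogeneous class with fibre
$$\lambda_y((\mathfrak g/\mathfrak h)^*)/\lambda_y(\mathfrak g^*)=1/\lambda_y(\mathfrak h^*).$$
On this orbit, $\chi^G$ takes $H$-invariants of the fibre.

**Proof of (b).** Fix a maximal compact subgroup $G_c$ compatible with the maximal torus, and $G_c$-invariant Hermitian products. For a vector $v$ in any representation, define $\Phi(v)\in(i\mathfrak g_c)^*$ by
$$\Phi(v)(\xi)=-(\xi v,v).$$
We regard weights as elements of $(i\mathfrak g_c)^*$ in the usual way. A highest weight vector $u_\mu\in V_\mu$ then has $\Phi(u_\mu)=-\|u_\mu\|^2\mu$. Part (b) follows from the next lemma, which completes the proof of Theorem A.

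**Lemma 2.** The polystable points of $M_\mu$ are the $G$-translates of the points $(v,[u_\mu])$ with $\Phi(v)\in\mathbb R_{>0}\,\mu$.

**Proof.** By the usual affine cone criterion, $(v,[u])$ is polystable exactly when the orbit of $(v,u)$ is closed in $V\oplus V_\mu$. By Kempf–Ness [KN], this holds exactly when the orbit contains a point $(v',u')$ with $\Phi(v')+\Phi(u')=0$.

Since $G_c$ is transitive on $F_\mu$, we may take $u'$ proportional to $u_\mu$. Then $\Phi(v')=\|u'\|^2\mu$. Conversely, if $\Phi(v)=c\mu$ with $c>0$, rescale $u_\mu$ so that $\|u_\mu\|^2=c$. ∎

## 6. Applications

In §§6.1–6.3, $G=GL(E)$ with $\dim E=k$, and $t_1,\dots,t_k$ are the weights of $E$. For a partition $\mu$, $P_\mu=P_\mu(t;q)$ is the usual Hall–Littlewood polynomial. We have $b_\mu=\prod_{i\ge0}(q;q)_{m_i}$, where $m_i$ is the multiplicity of $i$ among $\mu_1,\dots,\mu_k$. We identify $\Phi(v)$ with a Hermitian operator on $E$ by the trace form.

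### 6.1 Rank loci in Schur functors

Let $V=\mathbb S(E^*)$, where $\mathbb S$ is a finite direct sum of Schur functors of positive degree. Each $v\in V$ lies in $\mathbb S(F)$ for a unique smallest subspace $F\subset E^*$. Let $\Sigma_r$ be the locus where $\dim F=r$. For $\mathbb S=\operatorname{Sym}^d$, it consists of the forms with exactly $r$ essential variables.

**Corollary 3.** Let $Z\subset V$ be invariant and constructible, and write $\mathsf H(Z)=\sum a_\mu P_\mu$. Then only partitions occur, and
$$\mathsf H(Z\cap\Sigma_r)=\sum_{\ell(\mu)=r}a_\mu P_\mu .$$
In particular, $\mathsf H(\Sigma_r)$ is the length-$r$ part of the Hall–Littlewood expansion of $\lambda_y(V^*)/\lambda_{-1}(V^*)$.

**Proof.** Let $e\in E$ be a unit vector, and let $p_e\in\mathfrak{gl}(E)$ be the orthogonal projection onto $\mathbb Ce$. The element $-p_e$ acts on $V$ as a positive semidefinite operator with kernel $\mathbb S(\operatorname{Ann}e)$.

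Hence $(\Phi(v)e,e)\ge0$, with equality exactly when $F\subset\operatorname{Ann}e$. So $\Phi(v)$ is positive semidefinite of rank $\dim F$. By Theorem A(b), only partitions of length $r$ occur in $\mathsf H(Z\cap\Sigma_r)$. Summing over $r$ gives the claim. ∎

### 6.2 Grassmannians

Let $\mathbb T$ act linearly on $\mathbb C^n$, with $n\ge k$. Put $V=\operatorname{Hom}(E,\mathbb C^n)$ and $\mathrm{Gr}=\mathrm{Gr}_k(\mathbb C^n)$, with tautological subbundle $\mathcal S$ and quotient bundle $\mathcal Q$. For $X\subset\mathrm{Gr}$, let $\widehat X\subset V$ be the set of injective maps whose image belongs to $X$. Define the Izergin–Korepin polynomial
$$\mathcal D(x,t)=\frac{\prod_{a,b}(1-x_at_b)(1-qx_at_b)}{\prod_{a<b}(x_a-x_b)(t_a-t_b)}\,\det\left(\frac{(1-q)\,x_at_b}{(1-x_at_b)(1-qx_at_b)}\right)_{a,b=1}^k .$$
It is symmetric in $x$, so it can be evaluated on a bundle of rank $k$.

**Corollary 4.** For every $\mathbb T$-invariant constructible $X\subset\mathrm{Gr}$,
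$$\mathsf H(\widehat X)=\sum_{\ell(\mu)=k}b_\mu\,P_\mu(t;q)\ \chi\big(\mathrm{Gr},\mathrm{mC}(X)\otimes P_\mu(\mathcal S^*;q)\big),\tag{12}$$
and
$$\mathrm{mC}(\widehat X\subset V)=\chi\big(\mathrm{Gr},\ \mathrm{mC}(X)\otimes\lambda_{-1}(E\otimes\mathcal Q^*)\otimes\mathcal D(\mathcal S^*,t)\big).\tag{13}$$

**Proof.** By Corollary 3, only partitions of length $k$ occur. Fix one, and let $U=\Sigma_k$ be the open set of injective maps.

Here $\Phi(v)=v^*v$. By Lemma 2, polystable points exist and all lie in $U\times F_\mu$. Every semistable orbit has a polystable point in its closure, so $M_\mu^{ss}\subset U\times F_\mu$. The group $GL(E)\times GL_n$ preserves $M_\mu^{ss}$ and is transitive on $U\times F_\mu$, so equality holds.

The $G$-action on this set is free, so all its points are stable. Pushing forward along $F_\mu$ and using (5) gives
$$c_\mu(\widehat X)=\chi^G\big(U,\overline{\mathrm{mC}}(\widehat X\subset U)\,P_\mu^\vee\big).$$
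Since $U/G=\mathrm{Gr}$ and $E$ descends to $\mathcal S$, this proves (12).

The refined Cauchy identity of Warnaar [Wa] (see also [BWZ]), after adding $1$ to all $k$ parts of each partition, states that
$$\sum_{\ell(\mu)=k}b_\mu P_\mu(x;q)P_\mu(t;q)=\frac{\mathcal D(x,t)}{\prod_{a,b}(1-x_at_b)}.$$
Also $\lambda_{-1}(V^*)=\lambda_{-1}(E\otimes\mathcal S^*)\,\lambda_{-1}(E\otimes\mathcal Q^*)$. Substituting both identities into (12) gives (13). ∎

**Recovering (1).** For $k=1$, formula (12) reads
$$\mathsf H(C_0X)=(1+y)\sum_{m\ge1}t^m\chi\big(\mathrm{mC}(X)\otimes\mathcal O(m)\big).$$
For $0\le j<n$ we have $\sum_{m\ge0}t^m\chi(\mathcal O(m-j))=t^j/[0]$, where $[0]=\lambda_{-1}(V^*)$. So the sum over all $m\ge0$ is the reduced form of $\mathrm{mC}(X)$ divided by $[0]$. The term $m=0$ is $\chi_y(X)$, and removing it gives (1).

### 6.3 Symmetric and skew-symmetric matrices

Promtapan and Rimányi [PR] computed the Chern–Schwartz–MacPherson classes of these rank loci both by inclusion–exclusion and by interpolation. They described a K-theoretic analogue of the second method as a challenge; see [J] for later formulas for isotropic loci. Theorem A gives the motivic Chern classes with product coefficients and without inclusion–exclusion.

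Let $o(\mu)$ be the number of odd parts of $\mu$, and put
$$d_\mu=\prod_{i\ge1}\ \prod_{\substack{1\le j\le m_i\\ j\text{ odd}}}(1-q^j).$$

**Corollary 5.** Take $\mathbb T$ trivial. For $V=\Lambda^2E^*$,
$$\mathrm{mC}(\Sigma_r\subset V)=\prod_{a<b}(1-t_at_b)\sum_{\substack{\ell(\mu)=r\\ m_i\text{ even for all }i\ge1}}d_\mu\,P_\mu(t;q).$$
For $V=\operatorname{Sym}^2E^*$,
$$\mathrm{mC}(\Sigma_r\subset V)=\prod_{a\le b}(1-t_at_b)\sum_{\substack{\ell(\mu)=r\\ m_i\text{ even for odd }i}}q^{o(\mu)/2}\,d_\mu\,P_\mu(t;q).$$

**Proof.** View $v$ as a matrix with $v^{\mathsf T}=\pm v$. Then $\Phi(v)=2v^*v$ and $vv^*=\overline{v^*v}$. If $\Phi(v)\in\mathbb R_{>0}\,\mu$, it follows that $v$ commutes with $\operatorname{diag}(\mu)$.

Let $E_i$ be the $i$-eigenspace of $\operatorname{diag}(\mu)$. Then $v$ is block diagonal, zero on $E_0$, and nondegenerate on $E_i$ for $i\ge1$. Such a $v$ always exists in the symmetric case. In the skew case it exists exactly when all $m_i$ with $i\ge1$ are even. All these forms are equivalent under $\prod GL(E_i)$. By Lemma 2, there is then exactly one polystable orbit, and it lies over $\Sigma_{\ell(\mu)}$.

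The stabilizer of $(v,[u_\mu])$ preserves $v$ and the flag of subspaces $\bigoplus_{j\ge i}E_j$. Taking the radical and orthogonal complements shows that it preserves each $E_i$. It is therefore
$$GL(E_0)\times\prod_{i\ge1}Sp(E_i)\qquad\text{or}\qquad GL(E_0)\times\prod_{i\ge1}O(E_i),$$
and it acts on the fibre of $L_\mu$ by $\prod_i\det_{E_i}^{-i}$.

The invariant polynomials on the Lie algebra have Hilbert series $1/(q;q)_m$ for $GL_m$, and $1/(q^2;q^2)_{\lfloor m/2\rfloor}$ for $Sp_m$ and $O_m$. The $\det$-semi-invariants of $O_m$ vanish for odd $m$. For even $m$ they are the invariant multiples of the Pfaffian, which has degree $m/2$. Now apply Theorem A(c) and multiply by $b_\mu$. ∎

Summing over $r$ recovers the Littlewood-type identities of Macdonald [M1, III.5] and Kawanaka [Ka].

### 6.4 One quotient does not suffice in general

Formulas (1) and (13) use a single quotient, whereas (2) uses a family of them. Already for tori, a single quotient is usually not enough.

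**Proposition 6.** Let $G$ be a torus of rank $r$, let $\mathbb T$ be trivial, and let $a_1,\dots,a_n$ be the weights of $V^*$. Let $\theta$ be a character such that $U=M_\theta^{ss}$ is nonempty and $G$ acts freely on it, with quotient $\pi:U\to U/G$. The following are equivalent:

1. For all constructible $X\subset U/G$, the class $\mathrm{mC}(\pi^{-1}X\subset V)$ is determined by $\mathrm{mC}(X\subset U/G)$.
2. The distinct $a_i$ form a basis of the character lattice. In other words, the representation is a product of scalar actions.

**Proof.** Let $\sigma_v$ be the cone spanned by the $a_i$ with $v_i\ne0$. The point $v$ is $\mu$-semistable exactly when $\mu\in\sigma_v$. It is $\mu$-polystable exactly when $\mu$ lies in the relative interior of $\sigma_v$. Freeness on $U$ says that any set of weights whose cone contains $\theta$ generates the lattice.

Assume condition 1. For $v\in U$, Theorem A(c) gives
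$$\mathsf H(Gv)=(1+y)^r\sum_{\mu\in\operatorname{int}\sigma_v}e^\mu .$$
All points of the smooth projective toric variety $U/G$ have the same K-class, since they are joined by chains of rational curves. Hence $\sigma_v$ is the same cone $\sigma$ for all $v\in U$, namely the cone spanned by all the $a_i$.

By Carathéodory's theorem, $\theta$ lies in the cone of some linearly independent weights. These must form a lattice basis $e_1,\dots,e_r$, and their cone must be $\sigma$.

Given $j$, take the largest $c\geq0$ with $\theta-ca_j\in\sigma$. Then $\theta-ca_j$ lies in a facet of $\sigma$. So $\theta$ lies in the cone spanned by $a_j$ and $r-1$ of the $e_i$. These $r$ weights again form a lattice basis with cone $\sigma$. Therefore $a_j$ is the remaining $e_i$, which proves condition 2.

Conversely, assume condition 2. Then $U$ is the product of the punctured weight spaces. For $\mu$ in the interior of the cone of all weights, $M_\mu^{ss}=M_\mu^s=U$. For other $\mu$, no point of $U$ is polystable. So formula (2) involves only $\mathrm{mC}(X\subset U/G)$. ∎
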